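\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\VBP}{\mathsf{VBP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{\textbf{Border Complexity of Rank One Determinants\\ and Rank Two Pfaffians}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
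Chatterjee, Ghosh, Gurjar and Raj proved that a limit of $r\times r$ determinants $\det(A_0+\sum_{i=1}^nA_ix_i)$, with $A_1,\dots,A_n$ of rank one, is a determinant of the same kind and of size $n+r$. We improve their theorem in two ways, over every field.

First, the size can be kept at $r$, even if one of the variables has a coefficient matrix of arbitrary rank. This fails once a further variable is allowed rank two.

Second, we determine the approximative closure of the larger class of Pfaffians $\Pf(A_0+\sum_{i=1}^nA_ix_i)$, where all matrices are alternating and $A_1,\dots,A_n$ have rank at most two. These are the polynomials of linear matroid parity. Every limit of such Pfaffians is already the limit, of order at most $n$, of a Pfaffian of size $O(n^2)$ in which only the constant term depends on $\e$, and does so linearly. In particular, the closure of this class lies in $\VBP$. Over infinite fields the class itself is not closed, so the parameter $\e$ cannot be removed altogether.
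\end{abstract}

\section{Introduction}

The class $\VBP$ consists of the polynomial families that have determinantal representations $\det(A_0+\sum_iA_ix_i)$ of polynomial size or, equivalently, algebraic branching programs (ABPs) of polynomial size. Geometric complexity theory~\cite{MS01} seeks lower bounds against its approximative closure $\overline{\VBP}$. Here a polynomial $f$ over a field $\F$ is in the \emph{approximative closure} of a class if the class contains, over $\F(\e)$, a polynomial whose coefficients have no pole at $\e=0$ and whose value at $\e=0$ is $f$. We then call $f$ a \emph{limit} of the class.

It is not known whether $\overline{\VBP}=\VBP$. One can compute a limit exactly by extracting a coefficient of $\e$, but the cost grows with the order of the poles in the representation, and the general bound on that order is exponential~\cite{Bur04}. It is therefore natural to ask for which restricted determinants the limits can be described. The survey~\cite{DL25} gives an account of such \emph{debordering} results.

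Two classes of symbolic matrices have a classical structure theory~\cite{Lov89}. In the first, every variable has a coefficient matrix of rank at most one; this class corresponds to linear matroid intersection. In the second, the matrix is alternating and every variable has a coefficient matrix of rank at most two; this class corresponds to linear matroid parity, and it includes the Tutte matrices of general graphs. In both cases we put no rank condition on the constant term. We call the resulting polynomials \emph{rank one determinants} and \emph{rank two Pfaffians}. The first class is contained in the second, because
\[
\det L=\pm\Pf\begin{pmatrix}0&L\\-L^T&0\end{pmatrix}.
\]

Chatterjee, Ghosh, Gurjar and Raj~\cite{CGGR23} proved that a limit of rank one determinants of size $r$ in $n$ variables is a rank one determinant of size $n+r$, and of size $r$ when $A_0=0$. They work over $\R$ and $\C$, and remark that the result extends to other fields. Their main tool is Murota's weight splitting theorem for valuated matroid intersection~\cite{Mur96}. Earlier, Lin and Sturmfels~\cite{LS09} had proved the closely related fact that the principal minor map has closed image. The learning algorithm of~\cite{ACG26} produces representations of size $n$, which can still be much larger than $r$.

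For Pfaffians, the closest result we know is due to Grochow, Mulmuley and Qiao~\cite{GMQ16}. They treat the limits of the generic Pfaffian that are obtained by scaling the variables with powers of $\e$, and place them in $\VBP$ by means of Edmonds' description of the perfect matching polytope. Iwata and Kobayashi~\cite{IK22} gave a primal-dual algorithm for weighted linear matroid parity. In that setting too, $\e$ enters only as a weight on each variable. In an arbitrary approximation, every entry of every matrix is a rational function of $\e$.

\paragraph*{Our Results.}
Throughout, $\F$ is any field. Our first result removes the loss of size from the theorem of~\cite{CGGR23} and weakens its hypothesis.

\begin{theorem}\label{thm:det}
Let $A_0,A_1,\dots,A_n\in\F(\e)^{r\times r}$, where $A_0$ and $A_1$ are arbitrary and $\rank A_i\le1$ for $i\ge2$. Suppose that $f=\lim_{\e\to0}\det(A_0+\sum_{i=1}^nA_ix_i)$ exists. Then there are $B_0,\dots,B_n\in\F^{r\times r}$ such that
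\[
f=\det\Big(B_0+\sum_{i=1}^nB_ix_i\Big)\qquad\text{and}\qquad\rank B_i\le\rank A_i\quad(0\le i\le n).
\]
The statement becomes false if $A_2$ is allowed to have rank two.
\end{theorem}

The ranks may drop, as the $1\times1$ example $1+\e x_1$ shows. Our main result concerns the second class.

\begin{theorem}\label{thm:pf}
A polynomial $f\in\F[x_1,\dots,x_n]$ is a limit of rank two Pfaffians, of any size, if and only if there are an integer $0\le k\le n$ and alternating matrices $B_0,B_0',B_1,\dots,B_n$ over $\F$, of size at most $6(n+2)^2$ and with $\rank B_i\le2$ for $i\ge1$, such that
\begin{equation}\label{eq:main}
\Pf\Big(B_0+\e B_0'+\sum_{i=1}^nB_ix_i\Big)\equiv\e^kf\pmod{\e^{k+1}}.
\end{equation}
Consequently, every such limit has an ABP with $O(n^7)$ vertices, and so an exact determinantal representation of size $O(n^7)$.
\end{theorem}

The literal analogue of the theorem of~\cite{CGGR23} would say that one can take $k=0$. This is false, however large the matrices are allowed to be.

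\begin{theorem}\label{thm:notclosed}
If $\F$ is infinite, then some polynomial in six variables is a limit of rank two Pfaffians but is not a rank two Pfaffian of any size.
\end{theorem}

\paragraph*{Minimum weight parity bases.}
Given $a_1,b_1,\dots,a_n,b_n\in\F^{2s}$ and an $s$-subset $I\subseteq[n]$, let $\delta_I$ be the determinant with columns $a_i,b_i$ for $i\in I$. The set $I$ is a \emph{parity base} if $\delta_I\neq0$. For integer weights $w_i$,
\[
\Pf\Big(\sum_i\e^{w_i}x_i(a_ib_i^T-b_ia_i^T)\Big)=\sum_I\e^{w(I)}\delta_I\prod_{i\in I}x_i .
\]
Thus Theorem~\ref{thm:pf} extends the result of~\cite{GMQ16} from matchings to linear matroid parity.

\begin{corollary}
For arbitrary integer weights, the sum of $\delta_I\prod_{i\in I}x_i$ over the parity bases of minimum weight has an ABP with $O(n^7)$ vertices.
\end{corollary}

\paragraph*{The principal Pfaffian map.}
Divide an alternating $2n\times2n$ matrix $K$ into $2\times2$ blocks $K_{ij}$. For $I\subseteq[n]$ let $K_I=(K_{ij})_{i,j\in I}$. The map $K\mapsto(\Pf K_I)_{I\subseteq[n]}$ is the Pfaffian counterpart of the principal minor map. The proof of Theorem~\ref{thm:notclosed} shows that the theorem of Lin and Sturmfels does not extend to it.

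\begin{corollary}\label{cor:map}
For $n\ge6$, the image of $K\mapsto(\Pf K_I)_{I\subseteq[n]}$ is not closed in $\C^{2^n}$.
\end{corollary}

\paragraph*{Proof idea.}
Theorem~\ref{thm:det} has a short proof by row and column scaling, in the manner of combinatorial relaxation~\cite{Mur95,Hir19}. We clear the poles and set $\e=0$. If the resulting symbolic matrix is singular, then it has a large zero block in suitable bases, and this block yields a better scaling. The argument does not apply to Pfaffians, since an alternating block of odd size is singular without having a large zero block. Such blocks are a known source of boundary points for the determinant~\cite{LMR13}.

For Theorem~\ref{thm:pf} we add one index, so that the whole matrix has odd size and the approximating polynomial becomes a coordinate of its kernel vector. We then work with this vector alone. It satisfies one quadratic equation for each variable, and its coefficients span an isotropic subspace. At $\e=0$ these conditions split the variables into groups, on each of which the vector spans a maximal isotropic subspace. We change coordinates so that half of the coordinates in each group vanish at $\e=0$, divide those coordinates by $\e$, and repeat. There may be very many rounds. However, groups can only merge, and a round without a merge leaves our description of the limit unchanged. Hence the limit is described by a tree with at most $n+1$ internal nodes. By parity, one factor of $\e$ for each node is enough to turn this tree into a single Pfaffian.

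The groups play the role of Edmonds' blossoms. The splitting step (Lemma~\ref{lem:split}) adapts Lov\'asz's partition of a double circuit~\cite{Lov80}; see also~\cite{GIM03}. Passing to an odd instance, in which blossoms only merge, is modelled on the canonical dual solutions for weighted matching used in~\cite{CGS15}. We do not need any of these results in the proof.

\paragraph*{Discussion.}
We do not settle whether limits of determinants with coefficient matrices of rank two, or of bounded rank, lie in $\VBP$ when the matrices are not alternating. Our proof uses the quadratic form in an essential way. We have also not tried to optimize the exponent $7$ in Theorem~\ref{thm:pf}.

\section{Preliminaries and Notations}

Write $\K=\F(\e)$. For $a\in\K$, let $\val(a)$ be its order of vanishing at $\e=0$, and let $\cO=\{a:\val(a)\ge0\}$. The value of $a\in\cO$ at $\e=0$ is denoted by $\bar a$. We apply the bar to polynomials, vectors and matrices coefficient by coefficient. The valuation of a polynomial is the least valuation of its coefficients. For a set $S$ of indices, $x_S$ is the set of variables $\{x_i:i\in S\}$. A polynomial is \emph{multilinear} if it has degree at most one in each variable.

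\paragraph*{Pfaffians.}
A matrix is \emph{alternating} if it is skew-symmetric with zero diagonal. Its Pfaffian is the usual signed sum over the perfect matchings of its indices. Reordering the indices changes at most the sign. For alternating $H$ and $D$ we have
\begin{equation}\label{eq:schur}
\Pf\begin{pmatrix}H&Y\\-Y^T&D\end{pmatrix}=
\begin{cases}
\Pf(H)\Pf(D+Y^TH^{-1}Y)&\text{if $H$ is invertible},\\
\Pf(D)\Pf(H+YD^{-1}Y^T)&\text{if $D$ is invertible}.
\end{cases}
\end{equation}

Let $M$ be alternating of odd size, and let $M_{-i}$ be $M$ without its $i$th row and column. Define the vector $\pf(M)$ by $\pf(M)_i=(-1)^{i-1}\Pf(M_{-i})$. Then $M\pf(M)=0$. Over a field, $\pf(M)\neq0$ exactly when the kernel of $M$ is a line. Moreover,
\begin{equation}\label{eq:border}
\Pf\begin{pmatrix}M&y\\-y^T&0\end{pmatrix}=y^T\pf(M).
\end{equation}
The following standard identity says that, to first order, a block of odd size acts like a single index.

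\begin{lemma}\label{lem:odd}
Let $M$ and $D$ be alternating matrices of odd sizes over a commutative ring, and let $t$ be an indeterminate. Modulo $t^3$,
\[
\Pf\begin{pmatrix}M&tY\\-tY^T&D\end{pmatrix}\equiv t\,\pf(M)^TY\pf(D)
=t\,\Pf\begin{pmatrix}0&\pf(M)^TY\\-Y^T\pf(M)&D\end{pmatrix}.
\]
\end{lemma}
\begin{proof}
Every perfect matching has an odd number of edges between the two blocks. Those whose only such edge is $(i,j)$ contribute $(-1)^{i+j}tY_{ij}\Pf(M_{-i})\Pf(D_{-j})$. The last equality is the expansion along the first row.
\end{proof}

\paragraph*{Hulls.}
We use the same symbol for a subspace and for its span over a larger field. A subspace is \emph{defined over} a subfield if it has a basis with entries in that subfield. This property is preserved by intersections and coordinate projections.

For $v\in\F(x)^d$, let $\hull(v)$ be the smallest subspace that is defined over $\F$ and contains $v$. It depends only on the line spanned by $v$. If $v$ has polynomial entries, then $\hull(v)$ is spanned by the coefficient vectors of $v$. We call $v$ \emph{full} if $\hull(v)=\F^d$, that is, if its coordinates are linearly independent over $\F$. They are then also independent over $\F(y)$, for any set $y$ of variables that do not occur in $v$.

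\paragraph*{Isotropic subspaces.}
Let $\cH_d$ be the space $\F^d\oplus\F^d$ with the quadratic form $Q(u,\xi)=u^T\xi$ and the bilinear form $\langle(u,\xi),(u',\xi')\rangle=u^T\xi'+u'^T\xi$. We identify $\cH_d\oplus\cH_{d'}$ with $\cH_{d+d'}$. A subspace is \emph{isotropic} if $Q$ vanishes on it. Its dimension is then at most $d$, and it is \emph{Lagrangian} if its dimension is $d$. We use three standard facts, which hold in every characteristic; see~\cite{Che54}.
\begin{itemize}
\item[(Q1)] By Witt's theorem, any two isotropic subspaces of the same dimension are related by an isometry of $\cH_d$.
\item[(Q2)] Hence every isotropic subspace of dimension less than $d$ lies in an isotropic subspace $W$ of dimension $d-1$, and $W^\perp/W\cong\cH_1$. Over any extension field, $\cH_1$ has exactly two isotropic lines, and both are defined over $\F$.
\item[(Q3)] Every Lagrangian $\Lambda$ has the form
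\[
\Lambda=\{(u,Bu+Gw):u\in\F^d,\ w\in\F^h,\ G^Tu=0\},
\]
where $B$ is alternating and $G\in\F^{d\times h}$ has rank $h$.
\end{itemize}
In (Q3), $\ker G^T$ is the projection of $\Lambda$ to the first summand, and $B$ extends the alternating form $(u',u)\mapsto u'^T\xi$ on that projection, where $(u,\xi)\in\Lambda$.

For a nonzero $z\in\F(x)^d$, define the following Lagrangian over $\F(x)$:
\[
X(z)=\{(cz,\xi):c\in\F(x),\ z^T\xi=0\}.
\]

\paragraph*{Pfaffian formulas.}
A \emph{gate} with $p\ge2$ inputs is specified by an alternating matrix $D$ on an index set $I$, where $|I|+p$ is odd, and by matrices $Y_1,\dots,Y_p,R$. All of these have entries in $\F$. On input vectors $z_1,\dots,z_p$, the gate forms the matrix
\begin{equation}\label{eq:gate}
M=\begin{pmatrix}D&N\\-N^T&0\end{pmatrix},\qquad N=(Y_1z_1\mid\dots\mid Y_pz_p),
\end{equation}
and outputs the vector $R\cdot\pf(M)_I$. Its \emph{cost} is $|I|$. The output is linear in each input.

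A \emph{Pfaffian formula on $S$} is a rooted tree with one leaf for each $i\in S$ and a gate at each internal node. Leaf $i$ computes the vector $(1,x_i)^T$. Such a formula has at most $|S|-1$ gates, and it computes a vector of multilinear polynomials in $x_S$.

\section{Proofs of our results}

We begin with five lemmas. The first is used for Theorem~\ref{thm:det} and the others for Theorem~\ref{thm:pf}. The first combines two classical cases of the same statement, for matrix pencils and for matrices of rank one~\cite{Lov89}.

\begin{lemma}\label{lem:zero}
Let $L=B_0+\sum_{i=1}^nB_ix_i$, where $B_i\in\F^{a\times b}$ and $\rank B_i\le1$ for $i\ge2$. There are subspaces $V\subseteq\F^a$ and $U\subseteq\F^b$ such that $v^TB_iu=0$ for all $v\in V$, $u\in U$ and $i\ge0$, and
\[
\codim V+\codim U=\rank_{\F(x)}L.
\]
\end{lemma}
\begin{proof}
We use induction on $n$. If $n\le1$, then by Kronecker's normal form, constant changes of bases turn $L$ into a direct sum of rectangular blocks, each of full row rank or full column rank. For a block of the first kind take $V=0$ and $U$ the whole space. For a block of the second kind do the opposite. The direct sums of these subspaces are as required.

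Let $n\ge2$. We may assume that $B_n=pq^T\neq0$. The matrix $L+pq^T$ is obtained from $L$ by shifting $x_n$, so it has the same rank. Therefore $p$ is in the column space of $L$ or $q^T$ is in its row space. By symmetry, assume the former. Let $P\in\F^{(a-1)\times a}$ have kernel $\F p$. Then $PL$ does not contain $x_n$ and has rank $\rank L-1$. Induction gives subspaces $V'$ and $U$ for $PL$, and we take $V=P^TV'$.
\end{proof}

The next lemma turns an approximating Pfaffian into a coordinate of a kernel vector in general position. Let $Z_m$ be the $2m\times m$ block diagonal matrix with blocks $(1,x_1)^T,\dots,(1,x_m)^T$.

\begin{lemma}\label{lem:generic}
Let $f\in\F[x_1,\dots,x_n]$, with $n\ge1$, be a limit of rank two Pfaffians. Let $m$ be the odd number in $\{n+1,n+2\}$. There is an alternating matrix $C\in\K^{2m\times2m}$ such that $C$ and the vector $u^0=Z_m\pf(Z_m^TCZ_m)$ have the following properties.
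\begin{enumerate}
\item[(i)] The $\K$-span $\cV$ of the coordinates of $u^0$ contains a polynomial with limit $f$.
\item[(ii)] The $2m$ coordinates of $u^0$ are linearly independent over $\K$.
\item[(iii)] Every off-diagonal $2\times2$ block of $C$ is nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
After adding a variable with zero coefficient if necessary, we may assume that $n=m-1$ is even. Let $f=\lim_{\e\to0}\Pf(A_0+\sum_iA_ix_i)$, with $A_i=a_ib_i^T-b_ia_i^T$ for $i\ge1$. Let $U$ have columns $a_i$, and let $V$ have columns $x_ib_i$. Applying \eqref{eq:schur} to the last two blocks below gives
\[
\Pf\Big(A_0+\sum_iA_ix_i\Big)=\pm\Pf\begin{pmatrix}A_0&U&V\\-U^T&0&-I_n\\-V^T&I_n&0\end{pmatrix}
=\pm\Pf\begin{pmatrix}H&Y\\-Y^T&0\end{pmatrix}.
\]
Here $H$ consists of the first two block rows and columns. It has even size and contains no variable. Also $Y=Y_0Z_n$ for a matrix $Y_0$ over $\K$.

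Add to $H$ an invertible alternating matrix over $\F$, multiplied by a sufficiently high power of $\e$. This makes $H$ invertible and does not change the limit. By \eqref{eq:schur}, $f$ is the limit of $\gamma\Pf(Z_n^TC_0Z_n)$, where $\gamma=\pm\Pf(H)$ and $C_0=Y_0^TH^{-1}Y_0$. Let $C$ be $C_0$ with two zero rows and columns appended. The coordinates of $u^0$ are $p_i$ and $x_ip_i$, where $p=\pf(Z_m^TCZ_m)$. Since $p_m=\Pf(Z_n^TC_0Z_n)$, property (i) holds.

For large $N$, property (i) survives any alternating perturbation of $C$ with entries in $\e^N\F[\e]$. These perturbations are Zariski dense over $\K$, because $\e^N\F[\e]$ is infinite. Conditions (ii) and (iii) are open, so it remains to see that (ii) holds for some $C$.

Choose $C$ so that the only nonzero entries of $Z_m^TCZ_m$ are $x_i$ in position $(i,i+1)$ and $-x_i$ in position $(i+1,i)$, with indices modulo $m$. Then $p_i=\pm x_{i+1}x_{i+3}\cdots x_{i+m-2}$. The only pair of consecutive indices missing from $p_i$ is $\{i-1,i\}$. The only such pair present in $x_ip_i$ is $\{i,i+1\}$. The two kinds of monomials have different degrees, so all $2m$ monomials are distinct.
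\end{proof}

We now come to the main structural step. For a vector $v=(v_1,\dots,v_p)$ and a set $T\subseteq[p]$, write $v_T=(v_j)_{j\in T}$.

\begin{lemma}\label{lem:split}
Let $S_1,\dots,S_p$ partition the indices of the variables $x$, and let $z_j\in\F[x_{S_j}]^{d_j}$ be full for each $j$. Put $X_j=X(z_j)$ and $X_T=\bigoplus_{j\in T}X_j$. Let $v=(v_1,\dots,v_p)$ be a vector over $\F(x)$ such that $\hull(v)$ is isotropic and
\[
v_j=(u_j,\xi_j)\in X_j,\qquad u_j\neq0\qquad(j\in[p]).
\]
Then $[p]$ has a partition such that, for every part $T$, the space $\hull(v_T)$ is Lagrangian in $\bigoplus_{j\in T}\cH_{d_j}$ and $\hull(v_T)\cap X_T$ is the line spanned by $v_T$.
\end{lemma}
\begin{proof}
We use induction on $p$. Put $X=X_{[p]}$ and $d=\sum_jd_j$. Let $\F_j$ be the field generated over $\F$ by the variables outside $x_{S_j}$. Suppose that the partition with one part does not have the required property. We shall split $[p]$ into at least two sets $T$ for which $\hull(v_T)$ is isotropic. In particular, this case cannot occur when $p=1$.

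\emph{Step 1: there is an isotropic $W$, defined over $\F$, with $v\in W$ and $\dim(W\cap X)\ge2$.}
If $\hull(v)$ is Lagrangian, take $W=\hull(v)$. Otherwise, extend $\hull(v)$ to an isotropic subspace $W_1$ of dimension $d-1$. Since $X^\perp=X$,
\[
\dim(W_1^\perp\cap X)=2d-\dim(W_1+X)=1+\dim(W_1\cap X)\ge2.
\]
Thus the image of $W_1^\perp\cap X$ in $W_1^\perp/W_1$ is an isotropic line. By (Q2), it is defined over $\F$. Let $W$ be its preimage. In either case, put $N=W\cap X$.

\emph{Step 2: the projection of $N$ to $\cH_{d_j}$ is the line spanned by $v_j$.}
Let $P$ be the projection to $\cH_{d_j}$ of
\[
W\cap\Big(\cH_{d_j}\oplus\bigoplus_{l\neq j}X_l\Big).
\]
The space $P$ is defined over $\F_j$. It is isotropic, because $W$ and all the $X_l$ are. Since $P$ contains $v_j$, its projection to the first summand of $\cH_{d_j}$ contains $z_j$. The coordinates of $z_j$ are independent over $\F_j$, so this projection is onto. As $\dim P\le d_j$, it is also injective. Hence $P\cap X_j$ has dimension at most one, which proves Step~2.

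There are therefore linear functionals $c_j$ on $N$ with $w_j=c_j(w)v_j$ for all $w\in N$. They satisfy $c_j(v)=1$. Put two indices in the same class if their functionals are equal. Since $\dim N\ge2$, there are at least two classes. Fix a class $T$. The projection of $N$ to the summands in $T$ is the line spanned by $v_T$.

\emph{Step 3: this line is defined over the field generated by the variables $x_{S_l}$, $l\in T$.}
Let $j\notin T$. The space
\[
\ker c_j=W\cap\Big(0\oplus\bigoplus_{l\neq j}X_l\Big)
\]
is defined over $\F_j$. The functional of the class $T$ is not proportional to $c_j$, because the two are distinct and both equal $1$ at $v$. Hence $\ker c_j$ still projects onto the line spanned by $v_T$. So this line is defined over $\F_j$ for every $j\notin T$, which proves Step~3. Let $y$ be a vector that spans the line and whose entries are polynomials in the variables $x_{S_l}$, $l\in T$.

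\emph{Step 4: $\hull(y)$ is isotropic.}
Let $v'$ and $y'$ be obtained from $v$ and $y$ by replacing the variables $x_{S_l}$, $l\in T$, with new ones. Both $v$ and $v'$ lie in $W$, so $\langle v,v'\rangle=0$. For $j\notin T$, both $v_j$ and $v_j'$ lie in $X_j$, so $\langle v_j,v_j'\rangle=0$. It follows that $\langle y,y'\rangle=0$. Writing $y=\sum_\alpha y_\alpha x^\alpha$, we see that the coefficient vectors $y_\alpha$ are pairwise orthogonal. Then $0=Q(y)=\sum_\alpha Q(y_\alpha)x^{2\alpha}$ shows that $Q(y_\alpha)=0$ for all $\alpha$.

The induction hypothesis now applies to $y$ and gives a partition of $T$. Its conclusion is unaffected by scaling $y$ or by adjoining further variables to the field. These partitions, taken over all classes, form the required partition of $[p]$.
\end{proof}

Each line produced by Lemma~\ref{lem:split} can be computed by one gate.

\begin{lemma}\label{lem:gate}
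Let $z_j\in\F[x]^{d_j}$ be nonzero for $j\in[p]$, where $p\ge2$, and put $d=\sum_jd_j$. Let $\Lambda\subseteq\cH_d$ be a Lagrangian defined over $\F$ such that $\Lambda\cap\bigoplus_jX(z_j)$ is a line. Then some gate of cost at most $3d$ outputs, on inputs $z_1,\dots,z_p$, a vector that spans this line.
\end{lemma}
\begin{proof}
Write $\Lambda$ as in (Q3), and let $Z$ be the block diagonal matrix with blocks $z_1,\dots,z_p$. The matrix
\[
M=\begin{pmatrix}
0&-G^T&0&0\\
G&B&-I_d&0\\
0&I_d&0&-Z\\
0&0&Z^T&0
\end{pmatrix}
\]
has the shape \eqref{eq:gate}, with $|I|=h+2d\le3d$. A vector $(w,u,\xi,c)$ lies in its kernel if and only if
\[
G^Tu=0,\qquad\xi=Bu+Gw,\qquad u=Zc,\qquad Z^T\xi=0.
\]
Since $G$ and $Z$ have full column rank, the map $(w,u,\xi,c)\mapsto(u,\xi)$ identifies this kernel with the given line. An alternating matrix has even rank, so $M$ has odd size, and $\pf(M)$ spans its kernel. The gate outputs the $(u,\xi)$-part of $\pf(M)$.
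\end{proof}

Finally, a formula can be written as a single Pfaffian, at the price of at most one factor of $\e$ for each gate.

\begin{lemma}\label{lem:flatten}
Let $z$ be computed by a Pfaffian formula on $[m]$ with $k+1$ gates of total cost $s$, and let $\lambda$ be a vector over $\F$. There are alternating matrices $B_0,B_0',B_1,\dots,B_m$ over $\F$, of size $s+m+1$ and with $\rank B_i\le2$ for $i\ge1$, such that
\[
\Pf\Big(B_0+\e B_0'+\sum_{i=1}^mB_ix_i\Big)\equiv\e^k\lambda^Tz\pmod{\e^{k+1}}.
\]
\end{lemma}
\begin{proof}
Let $I_g,D_g,R_g$ be the data of the gate $g$, and let $Y_{g,h}$ be its input matrix for the child $h$. Take an indeterminate $t_h$ for every gate $h$ other than the root $\rho$. We build an alternating matrix $A$ whose indices are the elements of the disjoint sets $I_g$, the $m$ leaves, and one more index $*$. Up to skew-symmetry, its nonzero blocks are
\begin{align*}
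A[I_g,I_g]&=D_g,\\
A[I_g,i]&=Y_{g,i}(1,x_i)^T&&\text{if the leaf $i$ is a child of $g$},\\
A[I_g,I_h]&=t_hY_{g,h}R_h&&\text{if the gate $h$ is a child of $g$},\\
A[*,I_\rho]&=\lambda^TR_\rho .
\end{align*}
The variable $x_i$ occurs in one row and one column, so its coefficient matrix has rank at most two.

By induction on the tree, the number of indices belonging to any subtree is odd. All entries between the subtree of a gate $h\neq\rho$ and the other indices are multiples of $t_h$. Hence $\Pf A$ is divisible by $\prod_ht_h$.

We compute the coefficient of $\prod_ht_h$ from the bottom up. Let $h\neq\rho$ be a gate, with parent $g$, all of whose children are represented by single indices. These indices, together with $I_h$, carry the matrix \eqref{eq:gate} of $h$. By Lemma~\ref{lem:odd}, taking the coefficient of $t_h$ replaces this block, up to an overall sign, by a single index. The column of this index in the rows $I_g$ is $Y_{g,h}z_h$, where $z_h$ is the output of $h$, and its other entries are zero. Thus $h$ is now represented by a single index too.

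At the end, only the matrix of the root and the index $*$ remain. By \eqref{eq:border}, the coefficient is $\pm\lambda^Tz$. We set every $t_h$ equal to $\e$, and negate the row and column $*$ if necessary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}

If $f=0$, take all $B_i$ to be zero. Otherwise the determinant of $L=A_0+\sum_iA_ix_i$ has valuation zero. Consider the pairs $P,P'\in\mathrm{GL}_r(\K)$ for which all the matrices $PA_iP'$ have entries in $\cO$. Such pairs exist. For each of them, the integer
\[
k=\val(\det P\det P')=\val\det(PLP')
\]
is nonnegative. Choose a pair that minimizes $k$, and put $B_i=\overline{PA_iP'}$. Then $\rank B_i\le\rank A_i$.

Suppose that $k>0$. Then $B_0+\sum_iB_ix_i$ is singular. By Lemma~\ref{lem:zero}, after changes of bases over $\F$, all the $B_i$ vanish on the first $a$ rows and first $b$ columns, where $a+b>r$. Divide the first $a$ rows of $PLP'$ by $\e$, and multiply its last $r-b$ columns by $\e$. The coefficients stay in $\cO$, and $k$ decreases by $a+b-r>0$. This contradicts the choice of the pair.

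Hence $k=0$, and $\det(B_0+\sum_iB_ix_i)$ is a nonzero constant multiple of $f$. Scaling the first row proves the first assertion.

For the last assertion we use the boundary point of~\cite{LMR13}. Let $A$ be an alternating $3\times3$ matrix with $\pf(A)=(x_0,x_1,x_2)^T$. Let $S=(s_{ij})_{0\le i\le j\le2}$ be upper triangular with variable entries. Then
\[
\lim_{\e\to0}\e^{-1}\det(A+\e S)=g,\qquad g=\sum_{0\le i\le j\le2}s_{ij}x_ix_j.
\]
Put $x_0=1$ and absorb $\e^{-1}$ into the first row. The variables $x_1,x_2$ have coefficient matrices of rank two, and the others have rank one.

A representation of size three of the limit would, after homogenization, express $g$ as the determinant of a $3\times3$ matrix of linear forms. The nine partial derivatives of $g$ are linearly independent, so these nine forms would be independent. Thus $g$ would be the generic determinant in other coordinates. But over $\overline\F$, the derivatives of $g$ vanish on the six-dimensional space $x_0=x_1=x_2=0$. Those of the determinant vanish only on the five-dimensional variety of matrices of rank at most one. This is a contradiction.\qed

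\subsection{Proof of Theorem~\ref{thm:pf}}

If \eqref{eq:main} holds, then dividing the first row and column by $\e^k$ shows that $f$ is a limit of rank two Pfaffians.

Conversely, let $f$ be such a limit. We may assume $n\ge1$. Take $m,C,u^0,\cV$ from Lemma~\ref{lem:generic}, and let $p=\pf(Z_m^TCZ_m)$. Consider the vector
\[
v^0=(u^0,Cu^0)\quad\text{in}\quad\cH_{2m}=\cH_2\oplus\dots\oplus\cH_2,
\]
with entries in $\K[x]$. Write its $i$th component as $v^0_i=(u^0_i,\xi^0_i)$. It has two properties:
\begin{equation}\label{eq:two}
\text{the coefficient vectors of $v^0$ span an isotropic subspace, and $Q(v_i^0)=0$ for all $i$.}
\end{equation}
The first holds because $C$ is alternating. The second holds because $u^0_i=p_i\cdot(1,x_i)^T$ and $Z_m^TCu^0=Z_m^TCZ_mp=0$.

\paragraph*{States.}
A \emph{state} consists of a partition of $[m]$ and, for each part $S$, two vectors: $v_S=(u_S,\xi_S)$ in $\cH_{2|S|}$ with entries in $\cO[x]$, and $z_S\in\F[x_S]^{2|S|}$. We require the following.
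\begin{enumerate}
\item[(a)] There is a nonzero $\mu\in\K$ such that, for every part $S$, we have $v_S=\Gamma_Sv^0_S$ for an invertible matrix $\Gamma_S$ over $\K$ with $Q\circ\Gamma_S=\mu Q$.
\item[(b)] The vector $z_S$ is full. It is computed by a Pfaffian formula on $S$ in which every gate with $l$ leaves below it has cost at most $6l$.
\item[(c)] The vector $\bar u_S$ is a nonzero $\F(x)$-multiple of $z_S$.
\end{enumerate}
We start from the partition into singletons. Every $p_i$ is nonzero, by Lemma~\ref{lem:generic}(ii). Put
\[
z_{\{i\}}=(1,x_i)^T,\qquad v_{\{i\}}=\big(\e^{-\val(p_i)}u^0_i,\ \e^{N+\val(p_i)}\xi^0_i\big),
\]
with $N$ so large that all entries lie in $\cO[x]$. This is a state with $\mu=\e^N$.

\paragraph*{A round.}
Suppose that a state has at least two parts, and let $v=(v_S)_S$. By (a) and \eqref{eq:two}, the coefficient vectors of $v$ span an isotropic subspace, and $u_S^T\xi_S=0$ for every part $S$. Now set $\e=0$. We find that $\hull(\bar v)$ is isotropic and, by (c), that $\bar v_S\in X(z_S)$ and $\bar u_S\neq0$.

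Lemma~\ref{lem:split} therefore applies to $\bar v$, and groups the old parts into new ones. For each new part $T$, we choose an isometry $\sigma_T$ of $\cH_{2|T|}$, defined over $\F$, that maps the Lagrangian $\Lambda_T=\hull(\bar v_T)$ onto $\F^{2|T|}\oplus0$. There are two cases.
\begin{itemize}
\item Suppose that $T$ is a single old part. Since $\bar u_T$ is full, $\Lambda_T$ projects onto the first summand. By (Q3), it is the graph of an alternating matrix $B$ over $\F$. We take $\sigma_T(u,\xi)=(u,\xi-Bu)$ and keep $z_T$ unchanged.
\item Suppose that $T$ is a union of at least two old parts. Choose $\sigma_T$ by (Q1). Lemma~\ref{lem:gate} gives a gate of cost at most $6|T|$ whose inputs are the old vectors $z_S$ with $S\subseteq T$, and whose output $y$ is a nonzero multiple of $\bar v_T$. Define $z_T$ by $\sigma_Ty=(z_T,0)$. This vector is full, because $\hull(y)=\Lambda_T$. It is computed by the same gate with a different output matrix $R$.
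\end{itemize}
In both cases $\sigma_T\bar v_T$ is a nonzero multiple of $(z_T,0)$. So, if we write $\sigma_Tv_T=(u_T',\xi_T')$, then $\xi_T'$ is divisible by $\e$. The vectors $(u_T',\e^{-1}\xi_T')$ and $z_T$ form a new state, with $\mu$ replaced by $\mu/\e$.

\paragraph*{Termination.}
We claim that only one part is left after finitely many rounds. Otherwise the partition is constant from some state on, and has a part $S\neq[m]$. Let $(u_S,\xi_S)$ be its vector in that state. Each later round fixes $u_S$ and replaces the second component $\xi$ by $\e^{-1}(\xi-B^{(j)}u_S)$, for matrices $B^{(0)},B^{(1)},\dots$ over $\F$. All these vectors have entries in $\cO[x]$. Hence, over the ring of power series in $\e$,
\[
\xi_S=\Big(\sum_{j\ge0}\e^jB^{(j)}\Big)u_S .
\]
So the coordinates of $v_S$ span a space of dimension at most $2|S|$ over $\F((\e))$, and therefore also over $\K$. By (a), the same is true of $v^0_S=(u^0_S,(Cu^0)_S)$.

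On the other hand, by Lemma~\ref{lem:generic}(ii), the coordinates of $v^0_S$ span a space of dimension $2|S|+\rank C'$, where $C'$ is the block of $C$ between $S$ and its complement. By Lemma~\ref{lem:generic}(iii), $C'\neq0$. This contradiction proves the claim.

\paragraph*{Recovering the limit.}
Let $(u,\xi)$ and $z$ be the vectors of the final state. The $2m$ coordinates of $u$ lie in $\cV$ by (a). Their values at $\e=0$ are linearly independent by (b) and (c). So they form a basis of $\cV$.

Every element of $\cV\cap\cO[x]$ has coefficients in $\cO$ with respect to this basis. Indeed, otherwise we could divide by a coefficient of least valuation and set $\e=0$, which would give a linear relation among the coordinates of $\bar u$. Consequently, the $\F$-span $\overline\cV$ of the coordinates of $\bar u$ contains $\bar g$ for every $g\in\cV\cap\cO[x]$. In particular, $f\in\overline\cV$. Taking $g=\e^{-\val(p_i)}p_i$ and $x_ig$ shows also that each $x_i$ is a ratio of two nonzero elements of $\overline\cV$.

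By (c), there are coprime nonzero polynomials $a,b$ with $\bar u/a=z/b$. By coprimality, this common vector has polynomial entries. Both $\bar u$ and $z$ are multilinear. If $x_i$ occurred in $a$ or in $b$, then the common vector would be free of $x_i$. The same would hold for every ratio of nonzero elements of $\overline\cV$, which is false. So $a$ and $b$ are constants, and
\[
f=\lambda^Tz\qquad\text{for some }\lambda\in\F^{2m}.
\]

The formula for $z$ has at most $m-1$ gates, each of cost at most $6m$. Apply Lemma~\ref{lem:flatten}, and set the extra variables $x_{n+1},\dots,x_m$ to zero. This gives \eqref{eq:main} with $k\le m-2\le n$ and with size at most $6m(m-1)+m+1\le6(n+2)^2$.

Finally, Mahajan, Subramanya and Vinay~\cite{MSV04} showed that the Pfaffian of an $s\times s$ alternating matrix has an ABP with $O(s^3)$ vertices, whose edges are labelled by constants and by entries of the matrix, up to sign. Apply this to \eqref{eq:main}. Replace each vertex by $k+1$ copies that record the power of $\e$ collected so far. The resulting ABP computes the coefficient of $\e^k$, which is $f$, and has $O(n^7)$ vertices. Valiant's construction~\cite{Val79} turns it into a determinant of size $O(n^7)$.\qed

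\subsection{Proof of Theorem~\ref{thm:notclosed} and Corollary~\ref{cor:map}}

We exhibit a family of limits of dimension $45$ and show that it cannot be covered by exact representations. The family is parametrized by an affine space, in which the $\F$-points are dense. It is therefore enough to prove that, over $\overline\F$, its general member is not a rank two Pfaffian. All dimensions below are taken over $\overline\F$.

\paragraph*{A family of limits.}
For $i=1,2,3$ put $\ell_i=1$ and $r_i=x_i-b_i$. For $i=4,5,6$ put $\ell_i=x_i-c_i$ and $r_i=x_i-d_i$. Let $\mathcal U$ be the span of the six products $y_1y_2y_3$ with $y_i\in\{\ell_i,r_i\}$, other than $\ell_1\ell_2\ell_3$ and $r_1r_2r_3$. Define $\mathcal U'$ in the same way on the indices $4,5,6$. Our family consists of all $f\in\mathcal U\otimes\mathcal U'$, as $b,c,d$ vary. It has $36+9=45$ parameters.

A general member has rank six as an element of $\mathcal U\otimes\mathcal U'$, so it determines $\mathcal U$ and $\mathcal U'$. The only common zero of $\mathcal U$ is $b$, and the only common zeros of $\mathcal U'$ are $c$ and $d$. Hence the closure $\mathcal Y$ of the family is an irreducible variety of dimension $45$.

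Let $M$ be the alternating $3\times3$ matrix with $M_{12}=r_1\ell_2$, $M_{23}=r_2\ell_3$ and $M_{31}=r_3\ell_1$. The polynomials $\ell_i\pf(M)_i$ and $r_i\pf(M)_i$ are exactly the six products that span $\mathcal U$. Define $M'$ likewise on $4,5,6$. Every member $f$ of the family can then be written as $\pf(M)^TY\pf(M')$, where $Y_{ij}$ is multilinear in $x_i,x_j$ for $i\le3<j$. By Lemma~\ref{lem:odd},
\[
f=\lim_{\e\to0}\e^{-1}\Pf\begin{pmatrix}M&\e Y\\-\e Y^T&M'\end{pmatrix}.
\]
This matrix has the form $Z_6^TCZ_6$, with $C$ alternating over $\K$. By \eqref{eq:schur},
\[
\Pf(Z_6^TCZ_6)=\pm\Pf\begin{pmatrix}C&I_{12}&0\\-I_{12}&0&Z_6\\0&-Z_6^T&0\end{pmatrix},
\]
which is a rank two Pfaffian. So every member of the family is a limit.

\paragraph*{Exact representations.}
Put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Every rank two Pfaffian in six variables has the form $f=\Pf(A_0+U(\bigoplus_ix_iJ)U^T)$, where $U$ has $12$ columns. Suppose that $f(0)\neq0$. Comparing the two cases of \eqref{eq:schur}, with $H=A_0$, $Y=U$ and $D=\bigoplus_i(-x_i^{-1}J)$, gives
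\begin{equation}\label{eq:principal}
f=f(0)\sum_{I\subseteq[6]}\Pf(K_I)\prod_{i\in I}x_i,\qquad K=-U^TA_0^{-1}U.
\end{equation}
Thus $K$ has size $12$, whatever the size of $A_0$.

No polynomial in $\mathcal Y$ has a monomial divisible by $x_1x_2x_3$. So if $f\in\mathcal Y$, then $K$ belongs to
\[
\mathcal K=\{K:\Pf(K_I)=0\text{ for all }I\supseteq S\},\qquad S=\{1,2,3\}.
\]
We claim that $\mathcal K$ has codimension at least six in the $66$-dimensional space of alternating $12\times12$ matrices.

The locus where $\rank K_S\le2$ has codimension six. The locus where $\rank K_S=4$ has codimension one. So fix $K_S$ of rank four; we need five more conditions on the remaining entries. For $j=4,5,6$, let $H_j$ be the $2\times2$ matrix by which $K$ pairs a fixed basis of $\ker K_S$ with the $j$th pair of indices. The equations $\Pf(K_{S\cup\{j\}})=0$ say that $\det H_j=0$, and give three conditions.

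Next, $\Pf(K_{S\cup\{j,l\}})$ is an affine function of the block $K_{jl}$. Up to nonzero factors, its linear coefficients are the minors of $(H_j\mid H_l)$ that use one column from each half. It therefore imposes a condition on $K_{jl}$ whenever $(H_j\mid H_l)$ has rank two. If this happens for two of the three pairs $\{j,l\}$, we have five conditions. Otherwise there are two possibilities. Either some $H_j$ is zero, which together with the other two determinants gives codimension six. Or $(H_4\mid H_5\mid H_6)$ has rank at most one, which has codimension five. This proves the claim, so $\dim\mathcal K\le60$.

\paragraph*{The dimension count.}
Put $\Delta_j(f)=\partial_1f\,\partial_jf-f\,\partial_1\partial_jf$ for $2\le j\le6$. None of these vanishes identically on $\mathcal Y$. To see this, take $b=0$ and $f=x_1h_1+x_2h_2+x_3h_3$ with general $h_i\in\mathcal U'$. For $j=2,3$ we get $\Delta_j(f)=h_1h_j$. For $j\ge4$, the coefficient of $x_2$ in $\Delta_j(f)$ is $h_1\partial_jh_2-h_2\partial_jh_1$, which is nonzero.

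Since $\mathcal Y$ is invariant under translations of the variables, a general $f\in\mathcal Y$ has $f(0)\neq0$ and $\Delta_j(f)(0)\neq0$ for all $j$. In \eqref{eq:principal} we have $\Delta_j(f)(0)=f(0)^2\det K_{1j}$. So in any representation of a general $f$, all the blocks $K_{1j}$ with $j\ge2$ are invertible.

The group $\mathrm{SL}_2^6$, of dimension $18$, acts by $K_{ij}\mapsto g_iK_{ij}g_j^T$ and preserves every $\Pf(K_I)$. Use it to make each $K_{1j}$ a nonzero multiple of $J$. An element of the stabilizer of $K$ then has $g_1=\dots=g_6$.

Matrices $K$ all of whose blocks are multiples of $J$ account for a set of polynomials of dimension at most $22$. So, for general $f$, some block $K_{jl}$ is not a multiple of $J$. The stabilizer then preserves the nonzero binary quadratic form $y\mapsto y^TK_{jl}y$, and hence has dimension at most one. Thus the orbit of $K$ has dimension at least $17$.

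The polynomials \eqref{eq:principal} form a constructible set. If this set were dense in $\mathcal Y$, then the pairs $(f(0),K)\in\overline\F\times\mathcal K$ that represent members of $\mathcal Y$ would form a set of dimension at least $45+17=62$. But $\dim(\overline\F\times\mathcal K)\le61$. Hence a general member of $\mathcal Y$ is not of the form \eqref{eq:principal}, and is not a rank two Pfaffian. This proves Theorem~\ref{thm:notclosed}.

Over $\C$, take such a member $f$, scaled so that $f(0)=1$. Applying \eqref{eq:principal} to its approximations shows that its coefficient vector is in the closure of the image of the principal Pfaffian map. We have just seen that it is not in the image. For $n>6$ the same polynomial works, because setting the extra variables to zero amounts to passing to $K_{[6]}$. This proves Corollary~\ref{cor:map}.\qed

\begin{thebibliography}{CGGR23}

\bibitem[ACG+26]{ACG26}
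A.~Aravind, A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj, and C.~Saha.
Learning read-once determinants and the principal minor assignment problem.
arXiv:2603.04255, 2026.

\bibitem[B\"ur04]{Bur04}
P.~B\"urgisser.
The complexity of factors of multivariate polynomials.
\emph{Found. Comput. Math.}, 4, 2004.

\bibitem[CGGR23]{CGGR23}
A.~Chatterjee, S.~Ghosh, R.~Gurjar, and R.~Raj.
Border complexity of symbolic determinant under rank one restriction.
In \emph{Computational Complexity Conference}, 2023.

\bibitem[CGS15]{CGS15}
M.~Cygan, H.~N. Gabow, and P.~Sankowski.
Algorithmic applications of Baur--Strassen's theorem: shortest cycles, diameter, and matchings.
\emph{J. ACM}, 62, 2015.

\bibitem[Che54]{Che54}
C.~Chevalley.
\emph{The Algebraic Theory of Spinors}.
Columbia University Press, 1954.

\bibitem[DL25]{DL25}
P.~Dutta and V.~Lysikov.
Recent advances in debordering methods.
arXiv:2510.13049, 2025.

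\bibitem[GIM03]{GIM03}
J.~F. Geelen, S.~Iwata, and K.~Murota.
The linear delta-matroid parity problem.
\emph{J. Combin. Theory Ser. B}, 88, 2003.

\bibitem[GMQ16]{GMQ16}
J.~A. Grochow, K.~D. Mulmuley, and Y.~Qiao.
Boundaries of VP and VNP.
In \emph{ICALP}, 2016.

\bibitem[Hir19]{Hir19}
H.~Hirai.
Computing the degree of determinants via discrete convex optimization on Euclidean buildings.
\emph{SIAM J. Appl. Algebra Geom.}, 3, 2019.

\bibitem[IK22]{IK22}
S.~Iwata and Y.~Kobayashi.
A weighted linear matroid parity algorithm.
\emph{SIAM J. Comput.}, 51, 2022.

\bibitem[LMR13]{LMR13}
J.~M. Landsberg, L.~Manivel, and N.~Ressayre.
Hypersurfaces with degenerate duals and the geometric complexity theory program.
\emph{Comment. Math. Helv.}, 88, 2013.

\bibitem[Lov80]{Lov80}
L.~Lov\'asz.
Selecting independent lines from a family of lines in a space.
\emph{Acta Sci. Math. (Szeged)}, 42, 1980.

\bibitem[Lov89]{Lov89}
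L.~Lov\'asz.
Singular spaces of matrices and their application in combinatorics.
\emph{Bol. Soc. Brasil. Mat.}, 20, 1989.

\bibitem[LS09]{LS09}
S.~Lin and B.~Sturmfels.
Polynomial relations among principal minors of a $4\times4$-matrix.
\emph{J. Algebra}, 322, 2009.

\bibitem[MS01]{MS01}
K.~D. Mulmuley and M.~Sohoni.
Geometric complexity theory I: an approach to the P vs.\ NP and related problems.
\emph{SIAM J. Comput.}, 31, 2001.

\bibitem[MSV04]{MSV04}
M.~Mahajan, P.~R. Subramanya, and V.~Vinay.
The combinatorial approach yields an NC algorithm for computing Pfaffians.
\emph{Discrete Appl. Math.}, 143, 2004.

\bibitem[Mur95]{Mur95}
K.~Murota.
Computing the degree of determinants via combinatorial relaxation.
\emph{SIAM J. Comput.}, 24, 1995.

\bibitem[Mur96]{Mur96}
K.~Murota.
Valuated matroid intersection I: optimality criteria.
\emph{SIAM J. Discrete Math.}, 9, 1996.

\bibitem[Val79]{Val79}
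L.~G. Valiant.
Completeness classes in algebra.
In \emph{STOC}, 1979.

\end{thebibliography}
\end{document}
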